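\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{ass}{Assumption StkYD}

\newcommand{\M}{\mathcal{M}}
\newcommand{\X}{\mathcal{M}^\tau}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ho}{\mathrm{H}^\bullet}
\newcommand{\Tc}{\mathbb{T}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mov}{\mathrm{mov}}
\newcommand{\fix}{\mathrm{fix}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\act}{\mathrm{act}}
\newcommand{\SES}{\mathrm{SES}}
\DeclareMathOperator{\RHom}{RHom}
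\DeclareMathOperator{\Grad}{Grad}
\DeclareMathOperator{\Tot}{Tot}

\begin{document}

\title[The orthosymplectic Yetter--Drinfeld condition]
{A short proof of the Yetter--Drinfeld condition for orthosymplectic CoHA modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\textsc{Abstract}: We give a short proof of the theorem of DeHority and
Latyntsev that the critical cohomology of a stack of orthosymplectic objects is a
twisted Yetter--Drinfeld module over the cohomological Hall algebra. We write the
coaction as the inverse of a pushforward. It then commutes with the proper half of
the Hall correspondence by functoriality. The other half is linear, and the braid
in the formula is read off from a list of five roots. The potential is arbitrary
and the stack may be singular.}

\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

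\noindent A \textit{Mackey formula} rewrites an induction followed by a restriction
as a restriction followed by an induction. Let $\M$ be the moduli stack of objects
in an abelian category with duality, and $\X$ the stack of self-dual, or
\textit{orthosymplectic}, objects. The two operations then come from the diagram
\begin{center}
\begin{tikzcd}[row sep=18pt]
 & \SES_3^\tau \ar[ld,"q^\tau"'] \ar[rd,"p^\tau"] & \\
 \M\times\X \ar[rr,"{(x,y)\,\mapsto\, x\oplus y\oplus x^*}"'] & & \X
\end{tikzcd}
\end{center}
whose roof classifies self-dual objects with an isotropic subobject. Passing over
the roof gives an action $m_\tau$ of the \textit{cohomological Hall algebra} (CoHA),
and passing back along the base gives a coaction $\Delta_\tau$. The main theorem of
DeHority and Latyntsev \cite[Theorem B]{DL} is the Mackey formula for this pair.
In this paper we give a simpler proof of it.

\subsection{Twisted Yetter--Drinfeld modules}

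\subsubsection{} Write $\Hc$ for critical cohomology, $m_3$ and $\Delta_3$ for the
threefold product and coproduct of the CoHA $\Hc(\M)$, and $\beta,\kappa$ for the
braiding and the module braiding.

\begin{thmX}\label{thmX:YD}
\emph{(Theorem \ref{thm:YD}, Corollary \ref{cor:vertex})}
Under Assumption \emph{StkYD}, $\Hc(\X)$ is a twisted Yetter--Drinfeld module over
$\Hc(\M)$:
\[
\Delta_\tau\, m_\tau \ = \ (m_3\otimes m_\tau)\,
\beta_{34}\beta_{23}\kappa_4\beta_{34}\,(\Delta_3\otimes\Delta_\tau).
\]
This holds for both the localised and the vertex coaction.
\end{thmX}

Assumption StkYD consists of the hypotheses of \cite{DL}, including two which are
used there but stated outside the named axioms: $\M$ is a moduli stack of objects,
and the Ext complexes whose Euler classes appear are complexes of vector bundles.
Section \ref{ssec:final} compares the two statements in detail.

\subsubsection{Proof sketch} The Ext complex already provides a vector bundle on
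which all stabilisers act faithfully, so every stack in sight is a union of open
quotient stacks $[U/G]$. For a cocharacter $\nu$ of $G$ with centraliser $L$,
pushforward from $[U^\nu/L]$ to $[U/L]$ is invertible after localisation. Its
inverse, suitably normalised, is a map $\rho$ to the cohomology of the stack of
graded points, and the coaction is $\rho$ times an Euler class.

\begin{thmX}\label{thmX:rho} \emph{(Theorem \ref{thm:rho})}
The map $\rho$ is independent of the quotient presentation and commutes with
proper pushforward. Up to the Euler class of the moving part of the relative
tangent complex, it commutes with pullback along smooth maps and along torsors for
complexes of vector bundles.
\end{thmX}

The map $p^\tau$ is proper and $q^\tau$ is a composite of two torsors. So we may
move $\rho$ through $m_\tau$. One ratio of Euler classes is left over. It is a
product over five roots of type $BC_4$, which are the roots crossed by the braid
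$\beta_{34}\beta_{23}\kappa_4\beta_{34}$.

\subsection{Relation to earlier work}

\subsubsection{Earlier proofs} The proof in \cite{DL} follows the method of
\cite{La}. It forms the fibre product of $p^\tau$ with the direct sum map and
applies virtual Atiyah--Bott localisation to this singular stack. It then computes
the normal complex of the fixed locus using hexagon relations and string diagrams.
We use none of these steps.

For quivers with potential, the type $A$ statement is due to Davison \cite{Da},
and its vertex form is proved in \cite{JKL}. Hennecart \cite{He} proves a Mackey
formula for a representation of a connected reductive group. He localises on a
flag variety and computes one excess intersection for each double coset. His
setting omits the disconnected orthogonal groups. Bu and Hennecart \cite{BH}
obtain a Mackey filtration of functors on smooth stacks by stratifying a Steinberg
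stack. Our argument needs no flag varieties, double cosets or Steinberg stacks,
and disconnected stabilisers require no special treatment.

\subsubsection{Borrowed ideas} Normalising a localisation map so that it commutes
with proper pushforward is the idea of the Lefschetz--Riemann--Roch theorem
\cite{BFQ}. Our $\rho$ is a cohomological version of the nonabelian localisation
of Edidin and Graham \cite{EG}. Theorem \ref{thmX:rho} is an elementary relative
of virtual localisation \cite{GP,AKLPR}, and the last lines of its proof follow the
linear computation in \cite{GP}. Lemma \ref{lem:conc} is the classical
concentration argument \cite{AB2,EG}. Vertex structures are phrased through graded
points in \cite{Bu}, and weights are sorted by the signs of two cocharacters in
\cite{He}. What we add is Lemma \ref{lem:quotient}, which makes the classical
method available here, and the observation that only $q^\tau$ then contributes.

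\section{Orthosymplectic moduli stacks as quotient stacks}

\noindent In this section we fix our assumptions and prove two geometric facts:
$q^\tau$ is built from two linear maps, and our stacks are unions of open quotient
stacks.

\subsection{Critical cohomology}

\subsubsection{} Stacks are derived Artin stacks, locally of finite presentation
over $\mathbf{C}$, with quasi-compact separated diagonal. Each stack $Y$ carries a
function $W$, and maps respect these functions. With rational coefficients, put
\[
\Hc(Y) \ = \ \Ho(Y,\varphi_W\omega_Y).
\]
Here $\varphi_W$ is the vanishing cycle functor, summed over critical values and
normalised by $\varphi_0=\id$. This is a module over $\Ho(Y)$, and we suppress
degree shifts. If $Y$ is not quasi-compact we take the limit over its
quasi-compact open substacks, and we complete tensor products in the same way. By
Thom--Sebastiani \cite{Ma}, $\Hc(Y\times Y')=\Hc(Y)\otimes\Hc(Y')$.

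\subsubsection{} We use the following standard operations.
\begin{enumerate}
\item[(H1)] There are pushforwards $f_*$ along proper representable maps and
pullbacks $f^!$ along quasi-smooth maps. They are functorial, linear over the
cohomology ring of the target of $f$, and compatible with base change and with
exterior products.
\item[(H2)] If $j$ is a quasi-smooth closed immersion with normal bundle $N$, then
$j^!j_*=e(N)$. If $j$ is the zero locus of a section of a vector bundle $V$, then
$j_*j^!=e(V)$.
\end{enumerate}
For $W=0$ see \cite[\S\S2--3]{Kh}. These are identities between maps of sheaves.
The general case follows by applying $\varphi_W$, which commutes with proper
pushforward and has a natural map $f^*\varphi_W\to\varphi_Wf^*$.

\subsection{Orthosymplectic short exact sequences}

\subsubsection{} Let $\mathcal{A}$ be a $\mathbf{C}$-linear abelian category with
a duality $x\mapsto x^*$. We take it to lie in a dg category with duality, where it
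is closed under extensions and summands and has no negative Ext groups. Let $\M$
be its moduli stack, an open substack of the derived moduli of objects \cite{TV}.
The duality gives an involution $\tau$ of $\M$, with homotopy fixed stack $\X$.
Extensions $0\to x_1\to e\to x_2\to 0$ give the correspondence
\[
\M\times\M \ \xleftarrow{\ q\ } \ \SES \ \xrightarrow{\ p\ } \ \M .
\]
A \textit{resolution} of a perfect complex $K$ is a presentation as a bounded
complex of vector bundles $K^j$. On a derived stack this means a finite filtration
with graded pieces $K^j[-j]$.

\begin{ass}
$\M$ is as above and carries a function $W$, and:
\begin{enumerate}
\item $\tau^*W=W$ and $p^*W=q^*(W\boxplus W)$;
\item $p$ is proper and $q$ is quasi-smooth;
\item the complexes $\RHom(x_2,x_1)[1]$ on $\M\times\M$ and
$(\RHom(x^*,x)[1])^{\Z/2}$ on $\M$ have resolutions on every quasi-compact open
substack.
\end{enumerate}
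\end{ass}

By (2), both complexes have amplitude in $[-1,1]$, so we may truncate their
resolutions to the form $K^{-1}\to K^0\to K^1$. Condition (3) is automatic on
quotients of quasi-affine schemes by general linear groups. This covers quivers,
preprojective algebras, and dimension zero sheaves on smooth quasi-projective
surfaces.

\subsubsection{} Let $\M^3\xleftarrow{q_3}\SES_3\xrightarrow{p_3}\M$ classify
three-step filtrations. Its fixed points under duality form the correspondence
$(q^\tau,p^\tau)$ of the introduction: the graded pieces become $(x,y,x^*)$ with
$y$ self-dual. We give $\X$ the function $W/2$, so that $p^\tau$ and $q^\tau$
respect functions. Rescaling by $1/2$ does not change vanishing cycles.

Let $K$ be a complex with a resolution in degrees $[-1,1]$. By a
\textit{$K$-torsor} we mean the derived zero locus of a section of $K[1]$. It is
quasi-smooth over the base, with relative tangent complex $K$. The zero section
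gives the total space $\Tot K$. For example, $q$ is the total space of
$\RHom(x_2,x_1)[1]$.

\begin{lem}\label{lem:tower}
The map $p^\tau$ is proper and representable. The map $q^\tau$ factors as
\[
\SES_3^\tau \ \to \ \Tot\big(\RHom(y,x)[1]\big) \ \to \ \M\times\X,
\]
where the first arrow is a torsor for $(\RHom(x^*,x)[1])^{\Z/2}$.
\end{lem}

\begin{proof}
An automorphism of a filtered object is determined by the underlying automorphism,
so $p$ and $p_3$ are representable. The map $p_3$ is a composite of $p$ with a
base change of $p$, so it is proper. Finally, $\SES_3^\tau$ is the fixed locus of
an involution of $\SES_3\times_\M\X$ over $\X$, and so is closed in it.

A filtered object with pieces $x_1,x_2,x_3$ amounts to maps
$\xi:x_2\to x_1[1]$ and $\eta:x_3\to x_2[1]$ together with a nullhomotopy of
$\xi\eta$. Thus $\SES_3$ is the zero locus of the section $\xi\eta$ of
$\RHom(x_3,x_1)[2]$ over the total space of
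$\RHom(x_2,x_1)[1]\oplus\RHom(x_3,x_2)[1]$. This description is functorial in the
category, so the duality respects it. The duality exchanges the two summands and
acts linearly on $\RHom(x_3,x_1)$. Since homotopy fixed points commute with fibre
products, the claim follows.
\end{proof}

As in \cite{KS,Yo,DL}, the product and action are $m=p_*q^!$ and
$m_\tau=p^\tau_*(q^\tau)^!$. By base change, an iterated product or action is
pull-push along a stack of flags or isotropic flags. So they are associative, and
$m_3=p_{3*}q_3^!$.

\subsection{Quotient presentations}

\subsubsection{} A \textit{quotient stack} will mean $[U/G]$, where $U$ is a
derived algebraic space of finite type and $G$ is a product of general linear
groups. A quasi-compact stack is of this form once it has a vector bundle on which
all stabilisers act faithfully: take $U$ to be the frame bundle
\cite[Lemma 2.12]{EHKV}.

\begin{lem}\label{lem:quotient}
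Every quasi-compact open $\M^\circ\subseteq\M$ is a quotient stack. The same holds
in any stack with a representable map to a power of $\M$, and hence in all the
stacks above.
\end{lem}

\begin{proof}
Let $K^\bullet$ resolve $\RHom$ on $\M^\circ\times\M^\circ$. For a
$\mathbf{C}$-point $x$ of $\M^\circ$, let $V_x$ be the pullback of
$\bigoplus_jK^j$ to $\{x\}\times\M^\circ$. The fibre of $V_x$ at $x$ has
$\operatorname{End}(x)$ as a subquotient, on which $\operatorname{Aut}(x)$ acts by
left multiplication. So $\operatorname{Aut}(x)$ acts faithfully on this fibre.

The automorphisms acting trivially on $V_x$ form a closed subset of the inertia
stack of $\M^\circ$. As $x$ varies, the intersection of these subsets contains
only identities. The inertia stack is noetherian, so finitely many of them have
the same intersection. The sum of the corresponding $V_x$ is faithful. Faithful
bundles stay faithful under exterior sums and representable pullback, which gives
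the second claim.
\end{proof}

\section{Restriction to graded points}

\noindent In this section we construct $\rho$ and prove Theorem \ref{thmX:rho}.
Nothing here is special to moduli of objects.

\subsection{Localised cohomology}

\subsubsection{} Let $A$ be a torus and
$\Grad_AY=\operatorname{Map}(\mathrm{B}A,Y)$ the stack of \textit{graded points}.
For a quotient stack,
\[
\Grad_A[U/G] \ = \ \coprod_\nu\ [U^\nu/L_\nu],
\]
where $\nu$ runs over conjugacy classes of homomorphisms $A\to G$, and $L_\nu$ is
the centraliser \cite[Theorem 1.4.8]{HL}. The fixed locus $U^\nu$ is closed in $U$
\cite[\S1.2]{Dr}.

Let $Y_0\subseteq\Grad_AY$ be quasi-compact and open. A complex on $Y_0$ splits by
$A$-weight as $K^\fix\oplus K^\mov$, where $K^\fix$ has weight zero. We call $K$
\textit{moving} if $K^\fix=0$. Define $\Hc(Y_0)_\loc$ by inverting the Euler
classes of all moving vector bundles. For other open substacks, take the limit
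over quasi-compact ones.

\subsubsection{Expansions}\label{sssec:expand} A cocharacter of $A$ gives an
action $\act:Y_0\times\mathrm{B}\Gm\to Y_0$, and hence a split injection
$\act^*:\Hc(Y_0)\to\Hc(Y_0)[z]$. Let $V$ be a moving bundle, and let $V_k$ be its
part of weight $k$ for a cocharacter with $V_0=0$. Then
\begin{equation}\label{eqn:expand}
\act^*e(V) \ = \ \prod_k\sum_{j\ge0}(kz)^{\operatorname{rk}V_k-j}c_j(V_k).
\end{equation}
The leading coefficient is a nonzero rational number. As in \cite[\S13]{AB1}, it
follows that $e(V)$ is not a zero divisor on $\Hc(Y_0)$, so all our localisation
maps are injective. For $A=\Gm$ we get an injection
$\act^*:\Hc(Y_0)_\loc\to\Hc(Y_0)((z^{-1}))$.

If a moving perfect complex $K$ has class $[V]-[V']$ in K-theory, with $V,V'$
moving bundles, put $e(K)=e(V)/e(V')$. By \eqref{eqn:expand} this depends only on
the class of $K$.

\begin{lem}\label{lem:conc}
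Let $[U/L]$ be a quotient stack and $\nu:A\to L$ a central homomorphism. Let
$\Sigma$ be the set of Euler classes of representations of $L$ without nonzero
$A$-invariants. Then pushforward along $i:[U^\nu/L]\to[U/L]$ is an isomorphism
\[
i_* \ : \ \Hc([U^\nu/L])_\loc \ = \ \Sigma^{-1}\Hc([U^\nu/L])
\ \xrightarrow{\ \sim\ } \ \Sigma^{-1}\Hc([U/L]).
\]
\end{lem}

\begin{proof}
We claim that if $U^\nu$ is empty, then some element of $\Sigma$ vanishes in
$\Ho_L(U)$. Let $T\subseteq L$ be a maximal torus. We first find a product of
classes $c_1(\chi)$, for characters $\chi$ of $T$ with $\chi\nu\ne1$, which
vanishes in $\Ho_T(U)$.

We may take $U$ reduced and nonempty. It has a nonempty $T$-stable open subspace
which is a smooth variety, and so by Sumihiro's theorem \cite{Su} one which is
affine. Since $A$ acts nontrivially on it, it carries a nonzero function of some
weight $\chi$ with $\chi\nu\ne1$. Where this function is invertible,
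$c_1(\chi)=0$. By noetherian induction, some product $\pi$ vanishes on the closed
complement, and then $c_1(\chi)\pi$ vanishes on $U$.

Each $\chi$ is a weight of an irreducible representation of $L$, on which $A$ acts
through $\chi\nu$. So our product divides an element of $\Sigma$. This proves the
claim, as $\Ho_L(U)\to\Ho_T(U)$ is injective.

In general, let $j$ be the open complement of $i$. By the claim, some
$\sigma\in\Sigma$ acts by zero on $j_*\omega$, and so on $\varphi_Wj_*\omega$.
Applying $\varphi_W$ to the triangle $i_*\omega\to\omega\to j_*\omega$ shows that
$\Sigma^{-1}i_*$ is bijective. Finally, let $V$ be a moving bundle on $[U^\nu/L]$,
and apply the claim to the complement of its zero section. By the Gysin sequence,
$e(V)$ divides an element of $\Sigma$. So the two localisations agree.
\end{proof}

In particular, let $[U'/G]\to[U/G]$ be induced by a proper equivariant map. On
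graded points, source and target are localised at the same set $\Sigma$. So
pushforward is defined on localised cohomology.

\subsection{The restriction map}

\subsubsection{} Let $Y=[U/G]$. For $\nu:A\to G$ with centraliser $L$, consider
\[
[U^\nu/L] \ \xrightarrow{\ i\ } \ [U/L] \ \xrightarrow{\ u\ } \ [U/G].
\]
The map $u$ is smooth, with tangent bundle $\g/\mathfrak{l}=\g^\mov$. Define
$\rho:\Hc(Y)\to\Hc(\Grad_AY)_\loc$ on the piece $[U^\nu/L]$ by
\begin{equation}\label{eqn:rho}
\rho(\alpha) \ = \ e(\g^\mov)\,\gamma,\qquad\text{where}\quad u^!\alpha=i_*\gamma.
\end{equation}
It is linear over $\Ho(Y)$. If $\nu$ is central and acts trivially on $U$, then
$\rho$ is the identity on this piece.

\begin{theorem}\label{thm:rho}
The map $\rho$ does not depend on the presentation of $Y$. Let $f:Y'\to Y$ be a
map of quotient stacks, with relative tangent complex $\Tc_f$, and let $f_0$ be
the induced map on graded points.
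\begin{enumerate}
\item If $f$ is proper and representable, then $\rho f_*=f_{0*}\rho$.
\item If $f$ is smooth or a $K$-torsor, then
$\rho f^!=e(\Tc_f^\mov)^{-1}f_0^!\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $Y=[U/G]$ and $\nu$, and write $Y_0=[U^\nu/L]$. In the steps concerning
$f^!\alpha$, let $\gamma$ be as in \eqref{eqn:rho}.

\textit{Smooth maps, and independence.} Take any $G'$-torsor presenting $Y'$, and
multiply it by the pullback of the $G$-torsor $U\to Y$. This gives a presentation
$Y'=[U'/G\times G']$ in which $f$ comes from a smooth equivariant map $g:U'\to U$.
Then $[\Tc_f]=[\Tc_g]-[\g']$. Let $\nu':A\to G\times G'$ lift $\nu$, and work
equivariantly for its centraliser. Consider
\[
U'^{\,\nu'} \ \xrightarrow{\ j\ } \ g^{-1}(U^\nu) \ \xrightarrow{\ g\ } \ U^\nu .
\]
The first two spaces are smooth over the third, and $j$ has normal bundle
$\Tc_g^\mov$. By Lemma \ref{lem:conc} we may write $g^!\gamma=j_*\gamma'$.
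Applying $j^!$ gives $f_0^!\gamma=e(\Tc_g^\mov)\gamma'$. By base change, $\gamma'$
is the class attached to $f^!\alpha$ in \eqref{eqn:rho}. Therefore
\[
\rho f^!\alpha \ = \ e(\g^\mov)\,e(\g'^{\,\mov})\,\gamma'
\ = \ e(\Tc_f^\mov)^{-1}f_0^!\rho\,\alpha .
\]
For $f=\id$, this says that a presentation gives the same $\rho$ as its product
with any other. Hence all presentations give the same $\rho$, and (2) holds for
smooth maps.

\textit{Proper maps.} Present $Y'$ as $[U'/G]$ with $U'=Y'\times_YU$. Then $f_*$
commutes with $u^!$ by base change, with $i_*$ by functoriality, and with
$e(\g^\mov)$ by linearity. This is (1).

\textit{Torsors.} Base change $f$ along $u$ and then $i$, to get
$Y_2'\xrightarrow{i'}Y_1'\xrightarrow{u'}Y'$ and a torsor $f_2:Y_2'\to Y_0$. The
functor $\Grad_A$ preserves fibre products. So $Y_0'=f_0^{-1}(Y_0)$ is open in the
graded points of each of $Y_2'$, $Y_1'$ and $Y'$, and both $i'$ and $u'$ induce
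the identity on it. On $Y_0'$, the two cases already proved give
\[
\rho f^!\alpha \ = \ e(\g^\mov)\,\rho\,u'^{\,!}f^!\alpha
\ = \ e(\g^\mov)\,\rho\,i'_*f_2^!\gamma \ = \ \rho f_2^!(\rho\,\alpha).
\]
Over $Y_0$, every section of $K[1]$ has weight zero and so lies in $K^\fix[1]$.
Thus $f_2$ factors as
\[
Y_2' \ = \ \Tot K^\mov \ \xrightarrow{\ \pi\ } \ Y_0'
\ \xrightarrow{\ f_0\ } \ Y_0,
\]
where $f_0$ is a $K^\fix$-torsor. It remains to show that
$\rho\pi^!=e(K^\mov)^{-1}$.

Resolve $K^\mov$ by moving bundles $V^{-1}\to V^0\to V^1$ on $Y_0'$, and let
$C=\Tot(V^0\to V^1)$. Consider the maps over $Y_0'$
\[
\Tot K^\mov \ \xleftarrow{\ v\ } \ C \ \xrightarrow{\ j\ } \ \Tot V^0
\ \xrightarrow{\ \pi_0\ } \ Y_0' .
\]
Here $v$ and $\pi_0$ are smooth, with tangent bundles $V^{-1}$ and $V^0$, and $j$
is the zero locus of a section of $V^1$. Each induces the identity on the graded
points $Y_0'$, and $\rho$ for $Y_0'$ itself is the identity there. We have
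$v^!\pi^!=j^!\pi_0^!$. So the smooth case, (1) and (H2) give
\[
\rho\pi^! \ = \ e(V^{-1})\,\rho\,j^!\pi_0^! \ = \ e(V^{-1})\,\rho\,j_*j^!\pi_0^!
\ = \ \frac{e(V^{-1})\,e(V^1)}{e(V^0)} \ = \ \frac{1}{e(K^\mov)}. \qedhere
\]
\end{proof}

By (2), $\rho$ commutes with restriction to open substacks. So $\rho$ and Theorem
\ref{thm:rho} extend to stacks whose quasi-compact opens are quotient stacks.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item If $Y$ is smooth and $\iota:\Grad_AY\to Y$ is the forgetful map, then
$\rho=e(\Tc_Y^\mov)^{-1}\iota^*$.
\item On a product of two stacks, $\rho$ is the tensor product of the two maps
$\rho$.
\item For a homomorphism of tori $A'\to A$, the map $\rho_A$ for $Y$ is the
composite of $\rho_{A'}$ for $Y$ with $\rho_A$ for $\Grad_{A'}Y$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), apply $i^!$ to \eqref{eqn:rho} and use $[\Tc_Y]=[\Tc_U]-[\g]$. For (2),
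use a product presentation. For (3), let $\nu'$ be the restriction of $\nu$ to
$A'$, with centraliser $L'\supseteq L$. Factor $i$ as
$U^\nu\subseteq U^{\nu'}\subseteq U$. Pushforward from $U^{\nu'}$ commutes with
restriction from $L'$ to $L$, and
$e(\g/\mathfrak{l})=e(\g/\mathfrak{l}')\,e(\mathfrak{l}'/\mathfrak{l})$.
\end{proof}

By (3), if $\Grad_AY\to\Grad_{A'}Y$ identifies two open substacks, then
$\rho_A=\rho_{A'}$ on them. We therefore drop the torus from the notation.

\section{The twisted Yetter--Drinfeld condition}

\noindent In this section we apply Theorem \ref{thm:rho} to the Hall
correspondence and deduce Theorem \ref{thmX:YD}. Assumption StkYD is in force.

\subsection{Coactions and braidings}

\subsubsection{Roots} A graded point of $\M$ is an object graded by characters of
the torus. For $\X$, the pieces of opposite weights are moreover dual. Giving
$x_i$ the $i$th basic weight $\eps_i$ of $\Gm^n$, we see that $\M^n$ and
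$\M^n\times\X$ are open in the graded points of $\M$ and $\X$, through
\[
x_1\oplus\cdots\oplus x_n \qquad\text{and}\qquad
x_1\oplus\cdots\oplus x_n\oplus y\oplus x_n^*\oplus\cdots\oplus x_1^* .
\]
The tangent complex of $\X$ at $e$ is $(\RHom(e,e)[1])^{\Z/2}$. On $\M^n\times\X$
its nonzero weights are roots $\alpha$ of type $BC_n$, with weight pieces
\begin{align*}
\Tc_{\eps_i-\eps_j}&=\RHom(x_j,x_i)[1], &
\Tc_{\eps_i+\eps_j}&=\RHom(x_j^*,x_i)[1],\\
\Tc_{\eps_i}&=\RHom(y,x_i)[1], &
\Tc_{2\eps_i}&=(\RHom(x_i^*,x_i)[1])^{\Z/2},
\end{align*}
for $i\ne j$. Dualising every $x_i$ turns $\Tc_\alpha$ into $\Tc_{-\alpha}$. For
$\M$ only the roots $\eps_i-\eps_j$ occur. By Assumption StkYD, each
$e(\Tc_\alpha)$ is defined. The roots displayed above, with $i<j$ in the first
row, are called \textit{positive}.

\subsubsection{Coactions} Define
\begin{align*}
\Delta&=e(\Tc_{\eps_1-\eps_2})\,\rho\ :\ \Hc(\M)\to\Hc(\M\times\M)_\loc,\\
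\Delta_\tau&=e(\Tc_{\eps_1})\,e(\Tc_{2\eps_1})\,\rho\ :\
\Hc(\X)\to\Hc(\M\times\X)_\loc .
\end{align*}
By Lemma \ref{lem:formal}(2),(3) and additivity of $\RHom$, every iterate of these
maps is
\begin{equation}\label{eqn:iterate}
\prod_{\alpha>0}e(\Tc_\alpha)\cdot\rho .
\end{equation}
So they are coassociative, with counit the restriction to the zero object.

If $\M$ is smooth, Lemma \ref{lem:formal}(1) gives the familiar formulas
\begin{equation}\label{eqn:smooth}
\begin{split}
\Delta&=e\big(\RHom(x_1,x_2)\big)\,\oplus^*,\\
\Delta_\tau&=e\big(\RHom(x,y)\oplus\RHom(x,x^*)^{\Z/2}\big)\,\oplus^* .
\end{split}
\end{equation}
If $\M$ is singular, $\oplus$ need not be quasi-smooth, and there is no ordinary
pullback $\oplus^*$ on $\Hc$. We then define
$\oplus^*=e(\Tc^\mov)\rho$, and \eqref{eqn:smooth} still holds.

\subsubsection{Braidings} On $\M^n\times\X$, let $\sigma_{i,i+1}$ exchange $x_i$
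and $x_{i+1}$, and let $\tau_n$ dualise $x_n$. The braidings of \cite{DL} are
\[
\beta_{i,i+1}=\sigma_{i,i+1}\circ R_{\eps_i-\eps_{i+1}},\qquad
\kappa_n=\tau_n\circ R_{\eps_n}R_{2\eps_n},\qquad\text{where}\quad
R_\alpha=\frac{e(\Tc_{-\alpha})}{e(\Tc_\alpha)} .
\]
With $J=\prod_{\alpha>0}e(\Tc_{-\alpha})$ they equal $J^{-1}\sigma_{i,i+1}J$ and
$J^{-1}\tau_nJ$. Hence they satisfy the braid relations of type $B$.

\subsection{Compatibility with the CoHA}

\begin{theorem}\label{thm:YD}
As maps $\Hc(\M\times\X)\to\Hc(\M\times\X)_\loc$,
\[
\Delta_\tau\, m_\tau \ = \ (m_3\otimes m_\tau)\,
\beta_{34}\beta_{23}\kappa_4\beta_{34}\,(\Delta_3\otimes\Delta_\tau).
\]
\end{theorem}

\begin{proof}
Take $A=\Gm$. Regard the target $\M\times\X$ as the open substack of $\Grad\X$
where only the weights $1,0,-1$ occur. Put
\[
\lambda=(1,1,1,0),\qquad \mu=(1,0,-1,1),\qquad
w(x_1,x_2,x_3,x_4,y)=(x_1,x_4,x_3^*,x_2,y).
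\]
We view $\lambda$ and $\mu$ as linear functions on roots.

\textit{Graded points of the correspondence.} A graded point of $\SES_3^\tau$ over
$\M\times\X$ consists of three-step filtered objects $e_1,e_0,e_{-1}$, where $e_0$
is self-dual and $e_{-1}=e_1^*$. These points form the stack
$\SES_3\times\SES_3^\tau$, on which $p^\tau$ induces $p_0=p_3\times p^\tau$. Name
the successive quotients as follows:
\[
e_1:(x_1,x_4,x_3^*),\qquad e_0:(x_2,y,x_2^*),\qquad e_{-1}:(x_3,x_4^*,x_1^*).
\]
Then $q^\tau$ sends our point to
$(x_1\oplus x_2\oplus x_3,\ x_4\oplus y\oplus x_4^*)$, where $x_i$ has weight
$\mu_i$. So $q^\tau$ induces a map $q_0$ to
$\M^4\times\X\subseteq\Grad(\M\times\X)$, and $w\circ q_0=q_3\times q^\tau$. Hence
\begin{equation}\label{eqn:graded}
p_{0*}q_0^! \ = \ (m_3\otimes m_\tau)\,w_* .
\end{equation}
In particular, the right side is defined on $\mu$-localised cohomology.

\textit{Moving $\rho$ through the action.} On $\M^4\times\X$, write $e[P]$ for the
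product of $e(\Tc_\alpha)$ over the roots satisfying a condition $P$. Three such
classes occur.
\begin{itemize}
\item The Euler factor of $\Delta_\tau$ is that of the positive weight part of
$\Tc_{\X}$. It pulls back along $p_0$ to $q_0^*e[\mu>0]$, because
$\RHom(e,e)$ has the same class in K-theory as its associated graded.
\item By Lemma \ref{lem:tower},
$e(\Tc_{q^\tau}^\mov)=q_0^*e[\lambda>0,\,\mu\ne0]$.
\item By \eqref{eqn:iterate} and Lemma \ref{lem:formal},
$\Delta_3\otimes\Delta_\tau=e[\lambda=0,\,\mu>0]\,\rho$.
\end{itemize}
Apply Theorem \ref{thm:rho}(1) to $p^\tau$, and Theorem \ref{thm:rho}(2) to the
two torsors in Lemma \ref{lem:tower}. We obtain
\begin{equation}\label{eqn:main}
\Delta_\tau m_\tau
\ = \ p_{0*}q_0^!\,\frac{e[\mu>0]}{e[\lambda>0,\,\mu\ne0]}\,\rho
\ = \ p_{0*}q_0^!\,\frac{e[\lambda<0,\,\mu>0]}{e[\lambda>0,\,\mu<0]}\,
(\Delta_3\otimes\Delta_\tau).
\end{equation}
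The last ratio is the product of $R_\alpha$ over the roots with
$\lambda(\alpha)>0>\mu(\alpha)$. These are
\[
\eps_3-\eps_4,\qquad \eps_3,\qquad 2\eps_3,\qquad \eps_2-\eps_4,\qquad
\eps_2+\eps_3 .
\]

\textit{The braid.} We apply the four crossings in order, and record each factor
in the original coordinates:
\[
\begin{array}{c|c|c}
\text{crossing}&\text{factor}&\text{resulting tuple}\\ \hline
\beta_{34}&R_{\eps_3-\eps_4}&(x_1,x_2,x_4,x_3)\\
\kappa_4&R_{\eps_3}R_{2\eps_3}&(x_1,x_2,x_4,x_3^*)\\
\beta_{23}&R_{\eps_2-\eps_4}&(x_1,x_4,x_2,x_3^*)\\
\beta_{34}&R_{\eps_2+\eps_3}&(x_1,x_4,x_3^*,x_2)
\end{array}
\]
So $\beta_{34}\beta_{23}\kappa_4\beta_{34}$ is multiplication by the ratio in
\eqref{eqn:main}, followed by $w_*$. Now use \eqref{eqn:graded}.
\end{proof}

\subsubsection{Remark} The same argument applies to $\SES\to\M$, with
$\lambda=(1,1,0,0)$ and $\mu=(1,0,1,0)$. The only root with $\lambda>0>\mu$ is
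$\eps_2-\eps_3$. This gives the bialgebra identity
$\Delta m=(m\otimes m)\beta_{23}(\Delta\otimes\Delta)$.

\subsubsection{Vertex form} The vertex operators are the expansions in $z^{-1}$,
as in section \ref{sssec:expand}, of the localised ones. For $\Delta_\tau(z)$ we
scale the factor $\M$ with weight $1$, and for $\Delta_3(z,0,-z)$ we use the
weights $(1,0,-1)$. For $\beta_{i,i+1}(kz)$ and $\kappa_n(kz)$ we expand the
factors $R_\alpha$, giving $\eps_i-\eps_{i+1}$, respectively $\eps_n$, the weight
$k$.

\begin{cor}\label{cor:vertex}
As maps $\Hc(\M\times\X)\to\Hc(\M\times\X)((z^{-1}))$,
\begin{multline*}
\Delta_\tau(z)\,m_\tau \ = \ (m_3\otimes m_\tau)\,
\beta_{34}(-z)\,\beta_{23}(-z)\,\kappa_4(-z)\,\beta_{34}(-2z)\\
\circ\big(\Delta_3(z,0,-z)\otimes\Delta_\tau(z)\big).
\end{multline*}
\end{cor}

\begin{proof}
Apply $\act^*$ to \eqref{eqn:main}. The maps $p_0$ and $q_0$ are
$\mathrm{B}\Gm$-equivariant, so $\act^*$ commutes with $p_{0*}q_0^!$ by base
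change. The arguments of the braidings are the values of $\mu$ on the roots in the
table.
\end{proof}

\subsection{Final remarks: comparison with the original statement}
\label{ssec:final}

\subsubsection{Hypotheses} Items (1) and (2) of Assumption StkYD are the
conditions of Assumption StkCoHAM in \cite{DL}. Their Assumption StkVA concerns
direct sums and scalars, which a moduli stack of objects provides. Item (3) is the
condition under which they form localised Euler classes. They also allude to other,
unspecified, settings in which such classes exist, and we make no claim about
those. If $p$ is only proper over each connected component of $\M\times\M$, our
proof applies to one component at a time.

That $\M$ is a moduli stack of objects is assumed in the introduction of
\cite{DL}, and some such hypothesis is necessary. Take the discrete monoid
$\M=\mathbf{N}$, with $\SES=\M\times\M$, $q=\id$, $p=\oplus$, $W=0$, and trivial
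involution and scalar action. Both named assumptions hold and all Euler classes
are $1$. On $[1]\otimes[0]$, the coefficient of $[1]\otimes[0]$ is $1$ on the left
side of Theorem \ref{thm:YD} and $2$ on the right.

\subsubsection{Conventions} The twist written $e(\mathrm{N}_s)$ in \cite{DL} is to
be read as the Euler class of the Ext complex, as in \eqref{eqn:smooth}. This is
the reading used in their direct verification for shuffle modules, and it agrees
with \cite{Da,JKL} up to the choice of signs and order of factors.

The vertex coaction in \cite{DL} carries a second variable, inserted by a further
pullback on the factor $\X$. Since $\Gm$ does not act by automorphisms of
self-dual objects, we keep only $z$, as in \cite{Bu}. Their vertex statement is
obtained by pulling back the localised identity, and any such pullback may be
applied to both sides of Theorem \ref{thm:YD}.

\subsubsection{Example} Let $\X$ classify symplectic vector spaces, and take
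$f(t)\in\Ho(\mathrm{BGL}_1)$. Pushing forward to $\mathrm{BSp}_2$ gives
$(f(-t)-f(t))/2t$. The component of $\Delta_\tau$ in $\Ho(\mathrm{BGL}_1)$
multiplies this by $-2t$, giving $f(t)-f(-t)$. On the right side of Theorem
\ref{thm:YD}, the term $f(t)$ comes from $x_1\ne0$. The term $-f(-t)$ comes from
$x_3\ne0$, where $R_{2\eps_3}=-1$.

\end{document}
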